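\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\vmax}{\overline v}
\newcommand{\vmin}{\underline v}

\begin{document}
\title{A short proof of boundedness and exponential stabilization in a planar degenerate migration-consumption system with logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for $u_t=\Delta(\phi(v)u)+au-bu^2$, $v_t=\Delta v-uv$ in a bounded planar domain, with $\phi(s)$ behaving like $s^\alpha$, $\alpha\ge1$, near zero. Huang, Li and Wang recently proved that global classical solutions are bounded and converge exponentially to $(\frac ab,0)$. We give a short, self-contained proof of both results under the same hypotheses. The main observation is that the maximum principle yields a Harnack inequality for $v$ before any bound for $u$ is known. One truncation lemma then gives both boundedness and convergence, without weighted gradient functionals, an $L^p$ bootstrap or Moser iteration. The rates improve as well: $v$ decays at the optimal rate $\frac ab$, and $u$ converges at every rate below $\min\{a,\frac{\alpha a}{4b}\}$.
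\end{abstract}

\section{Introduction}

In local sensing models of chemotaxis, cells of density $u$ move at a rate $\phi(v)$ determined by the concentration $v$ of a chemical at their own position. If the chemical is a nutrient that the cells consume, and if they proliferate logistically, one arrives at
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta(\phi(v)u)+au-bu^2, & x\in\Om,\ t>0,\\[1mm]
v_t=\Delta v-uv, & x\in\Om,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0, & x\in\Om.
\end{array}\right.
\end{equation}
The condition $\phi(0)=0$ expresses that starving cells stop moving. Since the nutrient is eventually used up, the first equation then degenerates as $t\to\infty$.

For $a=b=0$ this degeneracy affects the dynamics. Solutions become spatially homogeneous when $\phi(0)>0$ (\cite{LiWinkler}), whereas $u$ can have a nonconstant limit when $\phi(0)=0$ (\cite{WinklerIHP,WinklerNon,Laurencot}). For $a,b>0$ and planar domains, Wang and Mu (\cite{WangMu}) constructed global classical solutions with $u$ bounded in $L^2(\Om)$. Huang, Li and Wang (\cite{HLW}) then proved uniform boundedness and exponential stabilization. Their proof, the only earlier one we know, couples the functionals $\io v^{1-q}|\nabla v|^q$ with weighted interpolation inequalities to pass from $L^2$ to $L^p$, and reaches $L^\infty$ by a Moser iteration. Convergence comes from a functional containing $u^{-4}$ and a second Moser iteration. Our purpose is to prove their two theorems by a simpler argument.

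\medskip
\textbf{Main results.} The hypotheses are those of \cite{HLW}. The domain $\Om\subset\mathbb R^2$ is bounded and smooth, $a,b>0$, and
\begin{equation}\label{data}
u_0,v_0\in W^{1,\infty}(\Om),\qquad u_0\ge0,\quad u_0\not\equiv0,\qquad v_0>0\ \text{ in }\overline\Om.
\end{equation}
The motility satisfies
\begin{equation}\label{phi1}
\phi\in C^0([0,\infty))\cap C^3((0,\infty)),\qquad \phi(0)=0,\qquad \phi>0\ \text{ on }(0,\infty),
\end{equation}
and, for some $\alpha\ge1$,
\begin{equation}\label{phi2}
\liminf_{s\searrow0}\frac{\phi(s)}{s^\alpha}>0,\qquad
\limsup_{s\searrow0}\frac{|\phi'(s)|}{s^{\alpha-1}}<\infty.
\end{equation}
As in \cite{HLW}, a global classical solution is a pair of functions in $C^0(\overline\Om\times[0,\infty))\cap C^{2,1}(\overline\Om\times(0,\infty))$ that solve \eqref{sys} and are positive for $t>0$. Such a solution exists by \cite[Theorem 1.2]{WangMu}. We use no estimate from \cite{WangMu} or \cite{HLW}.

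\begin{theorem}\label{th1}
Assume \eqref{data}--\eqref{phi2}. There is $C>0$, depending only on $\Om$, $a$, $b$, $\phi$, $\|u_0\|_{L^\infty(\Om)}$, $\|v_0\|_{W^{1,\infty}(\Om)}$ and $\min v_0$, such that every global classical solution of \eqref{sys} satisfies
\[
\|u(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le C\qquad\text{for all }t>0.
\]
\end{theorem}

In \cite{HLW}, as in work on related systems (\cite{Wu}, based on \cite{Huska}), the Harnack inequality $\max v(\cdot,t)\le C\min v(\cdot,t)$ is deduced from the boundedness of $u$. We prove it first. A time average of $\phi(v)u$ provides a \emph{bounded} function $R$ with $R_t-\Delta R\ge u-K$, and a geometric mean of $v$ and $R$ satisfies a differential inequality from which $u$ has disappeared. Once the Harnack inequality is known, a truncation estimate for the measure $d\mu=\phi(v)\,dx\,dt$ shows that each doubling of $\sup u$ uses up a fixed amount of the finite integral $\int u^2\,d\mu$. Hence only boundedly many doublings occur.

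\begin{theorem}\label{th2}
Assume \eqref{data}--\eqref{phi2}, and let $(u,v)$ be a global classical solution of \eqref{sys}. There is $C>0$ such that
\begin{equation}\label{ratev}
\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\le Ce^{-\frac abt}\qquad\text{for all }t>0,
\end{equation}
and for each $\sigma\in(0,\min\{a,\frac{\alpha a}{4b}\})$ there is $C_\sigma>0$ such that
\begin{equation}\label{rateu}
\Big\|u(\cdot,t)-\frac ab\Big\|_{L^\infty(\Om)}\le C_\sigma e^{-\sigma t}\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.2]{HLW}, which has $\frac a{2b}$ in place of $\frac ab$ in \eqref{ratev} and $\frac{\alpha a}{8b}$ in place of $\frac{\alpha a}{4b}$. For the proof we show that $\mu$ is finite and apply the same truncation estimate twice more: first to compare $u$ with a solution of the logistic ODE, and then to bound $e^{\sigma t}(u-\frac ab)$.

\begin{remark}
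Several ingredients have earlier sources. The primitive $\int_0^t\phi(v)u$ was used for $a=b=0$ by Lauren\c cot (\cite{Laurencot}), who estimated it in $H^1(\Om)$. Such primitives are classical for reaction-diffusion systems (\cite{Pierre}), and pointwise comparison with auxiliary functions in local sensing models is due to Fujie and Jiang (\cite{FujieJiang}). The geometric mean is a differential version of the use of H\"older's inequality in the Feynman--Kac formula (\cite{Simon}). Lemma \ref{trunc} is a weighted form of the De Giorgi--Stampacchia method (\cite[Chapters II and III]{LSU}); see \cite{GV} for that method in planar systems with quadratic growth. The measure $\mu$ plays the role of the change of time in \cite{Wu}. From \cite{HLW} we take the ideas of combining heat kernel bounds with Duhamel's formula to estimate $|\nabla v|/v$, of testing by $1/u$, and of rescaling $u-\frac ab$ by $e^{\sigma t}$.
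\end{remark}

Section 2 fixes notation and recalls the standard facts we need. Theorem \ref{th1} is proved in Section 3 and Theorem \ref{th2} in Section 4.

\section{Preliminaries}

Fix a global classical solution $(u,v)$, and write
\[
u_*:=\frac ab,\quad \vmax(t):=\max_{\overline\Om}v(\cdot,t),\quad \vmin(t):=\min_{\overline\Om}v(\cdot,t),\quad
m(t):=\io u(\cdot,t),\quad n(t):=\io v(\cdot,t).
\]
The letters $c,C,c_1,c_2,\dots$ denote positive constants. In Sections 2 and 3 they depend only on the quantities listed in Theorem \ref{th1}, unless indicated otherwise.

By the maximum principle $\vmax$ is nonincreasing, so $v\le V:=\vmax(0)$. By \eqref{phi1}, \eqref{phi2} and $\alpha\ge1$, there is $L>0$ such that
\begin{equation}\label{L}
L^{-1}s^\alpha\le\phi(s)\le Ls^\alpha,\qquad \phi(s)\le Ls,\qquad s|\phi'(s)|\le L\phi(s)\qquad\text{for }0<s\le V.
\end{equation}
Setting
\begin{equation}\label{B}
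B:=\nabla\ln\phi(v),\qquad\text{so that}\qquad |B|\le L\frac{|\nabla v|}v\quad\text{and}\quad B\cdot\nu=0\ \text{ on }\partial\Om,
\end{equation}
we can write the first equation as
\begin{equation}\label{div}
u_t=\nabla\cdot\big(\phi(v)(\nabla u+uB)\big)-bu(u-u_*).
\end{equation}

Let $(e^{t\Delta})_{t\ge0}$ be the Neumann heat semigroup. Its kernel at time $1$ is continuous and positive on $\overline\Om\times\overline\Om$, whence
\begin{equation}\label{kernel}
c\io f\le e^{\Delta}f\le C\io f\quad\text{in }\overline\Om\qquad\text{for }0\le f\in L^1(\Om).
\end{equation}
Moreover, for $0<\tau\le1$,
\begin{equation}\label{smooth}
\|\nabla e^{\tau\Delta}f\|_{L^\infty(\Om)}\le C\tau^{-\frac12}\|f\|_{L^\infty(\Om)},\qquad
\|\nabla e^{\tau\Delta}f\|_{L^\infty(\Om)}\le C\|f\|_{W^{1,\infty}(\Om)}.
\end{equation}
See \cite[Lemma 1.3]{Winkler2010} or \cite[Lemma 2.1]{Cao}; the second estimate is the limit $p\to\infty$ of the $W^{1,p}$ estimate given there, whose constant is independent of $p$. Finally, we recall Ladyzhenskaya's inequality in the plane:
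\begin{equation}\label{lady}
\io w^4\le C\Big(\io w^2\Big)\io\big(|\nabla w|^2+w^2\big)\qquad\text{for }w\in W^{1,2}(\Om).
\end{equation}

\section{Uniform $L^\infty$-bounds}

We begin with the barrier $R$. It is started at a time $\varepsilon>0$ only because the solution need not be $C^{2,1}$ up to $t=0$.

\begin{lemma}\label{barrier}
There are constants $K,M\ge1$ such that for every sufficiently small $\varepsilon>0$ one can find $R\in C^{2,1}(\overline\Om\times[\varepsilon,\infty))$ with $\partial_\nu R=0$ on $\partial\Om$ and
\[
1\le R\le M,\qquad R_t-\Delta R\ge u-K.
\]
\end{lemma}

\begin{proof}
Let $K:=\max\{\|u_0\|_{L^\infty(\Om)}+1,\frac1{4b}(a+1+LV)^2\}$, and let $\varepsilon$ be so small that $u(\cdot,\varepsilon)\le K$. For $t\ge\varepsilon$ define
\[
S(x,t):=\int_\varepsilon^te^{s-t}\phi(v(x,s))u(x,s)\,ds.
\]
Then $S\ge0$, $\partial_\nu S=0$, $S_t+S=\phi(v)u$ and $(\Delta S)_t+\Delta S=\Delta(\phi(v)u)$. Hence $P:=u+S-\Delta S$ satisfies
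\[
P_t+P=(a+1+\phi(v))u-bu^2\le K,\qquad P(\cdot,\varepsilon)=u(\cdot,\varepsilon)\le K,
\]
and therefore
\begin{equation}\label{P}
u+S-\Delta S\le K.
\end{equation}
As $u\ge0$, the elliptic maximum principle gives $S\le K$. Put $M:=1+K+LV$ and $R:=M-S-Lv$. Then $1\le R\le M$, and by \eqref{L} and \eqref{P},
\[
R_t-\Delta R=(Lv-\phi(v))u+S+\Delta S\ge\Delta S\ge u-K.\qedhere
\]
\end{proof}

The barrier compensates for the absorption term $-uv$, however large $u$ may be.

\begin{lemma}\label{harnack}
There is $C>0$ such that
\begin{equation}\label{H}
\vmax\big((t-1)_+\big)\le C\,\vmin(t)\qquad\text{for all }t\ge0.
\end{equation}
In particular, for all $t\ge0$,
\begin{equation}\label{H2}
c\,n(t)\le v(\cdot,t)\le C\,n(t),\qquad \max_{\overline\Om}\phi(v(\cdot,t))\le C\min_{\overline\Om}\phi(v(\cdot,t)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:=\frac1{M+1}$ and $\psi:=v^\theta R^{1-\theta}$. Then $\partial_\nu\psi=0$ and, since $\frac{1-\theta}M=\theta$,
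\begin{align*}
\frac{\psi_t-\Delta\psi}\psi
&=\theta\,\frac{v_t-\Delta v}v+(1-\theta)\frac{R_t-\Delta R}R+\theta(1-\theta)\Big|\nabla\ln\frac vR\Big|^2\\
&\ge-\theta u+\frac{1-\theta}Mu-K=-K.
\end{align*}
Because $v^\theta\le\psi\le Mv^\theta$, the comparison principle yields
\begin{equation}\label{super}
v^\theta(\cdot,t+\tau)\ge M^{-1}e^{-K}\,e^{\tau\Delta}\big[v^\theta(\cdot,t)\big]\qquad\text{for }0\le\tau\le1
\end{equation}
and $t\ge\varepsilon$. The constant does not depend on $\varepsilon$, so by continuity \eqref{super} holds for all $t\ge0$. A first consequence is
\begin{equation}\label{minv}
\vmin(t+\tau)\ge c\,\vmin(t)\qquad\text{for }t\ge0,\ 0\le\tau\le1.
\end{equation}
Next, \eqref{super}, \eqref{kernel} and the inequality $v(\cdot,t+1)\le e^\Delta v(\cdot,t)$ give
\[
\vmin(t+1)^\theta\ge c\io v^\theta(\cdot,t)\ge c\,\vmax(t)^{\theta-1}\io v(\cdot,t)\ge c\,\vmax(t)^{\theta-1}\,\vmax(t+1).
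\]
Multiplying by $\vmin(t+1)^{1-\theta}\ge c\,\vmin(t)^{1-\theta}$, we see that $H:=\vmax/\vmin$ satisfies
\[
H(t+1)\le c_1H(t)^{1-\theta}\qquad\text{for all }t\ge0.
\]
By \eqref{minv}, $H\le c_2$ on $[0,1]$. By induction, $H\le\max\{c_2,c_1^{1/\theta}\}$ on $[0,\infty)$. Together with \eqref{minv} this proves \eqref{H}. Finally, \eqref{H2} follows from the bound for $H$ and \eqref{L}.
\end{proof}

We draw two consequences. Define the measure $\mu$ on $\Om\times(0,\infty)$ and the continuous nondecreasing function $N$ by
\[
d\mu:=\phi(v)\,dx\,dt,\qquad N(t):=\max\Big\{1,\ u_*,\ \max_{\overline\Om\times[0,t]}u\Big\}.
\]

\begin{lemma}\label{cons}
There is $C>0$ such that
\begin{equation}\label{u2}
\int_{\Om\times(0,\infty)}u^2\,d\mu\le C
\end{equation}
and
\begin{equation}\label{grad}
\frac{|\nabla v|}{v}+|B|\le C\sqrt{N(t)}\qquad\text{for all }x\in\Om,\ t>0.
\end{equation}
\end{lemma}

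\begin{proof}
Integrating the equations over $\Om$ and using \eqref{H2}, we have
\begin{equation}\label{mass}
m'=am-b\io u^2,\qquad n'=-\io uv\le-c\,mn.
\end{equation}
Thus $(mn)'+bn\io u^2\le amn\le-Cn'$. Integration in time proves \eqref{u2}, because $\phi(v)\le Lv\le Cn$.

Now fix $t>0$, and put $N:=N(t)$ and $s:=(t-\frac1N)_+$. We apply \eqref{smooth} to the formula
\[
v(\cdot,t)=e^{(t-s)\Delta}v(\cdot,s)-\int_s^te^{(t-r)\Delta}(uv)(\cdot,r)\,dr.
\]
The gradient of the first term is at most $C\sqrt N\,\vmax(s)$ if $s>0$, and at most $C\|v_0\|_{W^{1,\infty}(\Om)}\le C\vmax(0)$ if $s=0$. The gradient of the integral is at most $C(t-s)^{1/2}N\vmax(s)\le C\sqrt N\,\vmax(s)$. Since $s\ge(t-1)_+$, \eqref{H} gives $\vmax(s)\le C\vmin(t)$. In view of \eqref{B}, this proves \eqref{grad}.
\end{proof}

The next lemma supplies all our pointwise estimates for $u$. It requires no positive lower bound for $\phi(v)$.

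\begin{lemma}\label{trunc}
Let $q\in(4,\infty]$, $0<t_0<T<\infty$ and $Q:=\overline\Om\times[t_0,T]$. Let $z\in C^{2,1}(Q)$ and $F\in C^{1,0}(Q;\mathbb R^2)$ satisfy $z(\cdot,t_0)\le0$, $\partial_\nu z=F\cdot\nu=0$ on $\partial\Om$, and
\[
z_t\le\nabla\cdot\big(\phi(v)(\nabla z+F)\big)\qquad\text{in }A:=\{(x,t)\in Q:z(x,t)>0\}.
\]
If $\mu(A)\le1$, then
\[
z\le C(q)\,\|F\|_{L^q(A,\mu)}\,\mu(A)^{\frac14-\frac1q}\qquad\text{in }Q,
\]
with $C(q)$ independent of $t_0$, $T$, $z$ and $F$.
\end{lemma}

\begin{proof}
We may assume $k_*:=\max_Qz>0$. Write $\Lambda:=\|F\|_{L^q(A,\mu)}$ and $\delta:=\frac14-\frac1q>0$. For $k\ge0$ let $w:=(z-k)_+$ and $g(k):=\mu(\{z>k\})$. Testing by $w$ and using Young's inequality, we get
\[
\frac d{dt}\io w^2+\io\phi(v)|\nabla w|^2\le\int_{\{z(\cdot,t)>k\}}\phi(v)|F|^2.
\]
By H\"older's inequality, both $\sup_t\io w^2$ and $\int_Q|\nabla w|^2\,d\mu$ are therefore at most $E:=\Lambda^2g(k)^{1-\frac2q}$.

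By \eqref{H2}, at each fixed time we may insert the weight $\phi(v)$ into the first and the last integral in \eqref{lady}. Integrating in time, we find for $X:=(\int_Qw^4\,d\mu)^{1/2}$ that
\[
X^2\le CE\Big(E+\int_Qw^2\,d\mu\Big)\le CE(E+X),
\]
where the last step uses $\mu(A)\le1$. Hence $X\le CE$, and H\"older's inequality gives
\[
G(k):=\int_k^\infty g=\int_Qw\,d\mu\le X^{\frac12}g(k)^{\frac34}\le c_1\Lambda\,g(k)^{1+\delta}.
\]
On $[0,k_*)$ the Lipschitz function $G$ is positive and $G'=-g$ a.e., so that
\[
-\big(G^{\frac\delta{1+\delta}}\big)'\ge\frac\delta{1+\delta}(c_1\Lambda)^{-\frac1{1+\delta}}\qquad\text{a.e. in }(0,k_*).
\]
Integrating over $(0,k_*)$, we conclude that
\[
k_*\le\frac{1+\delta}\delta(c_1\Lambda)^{\frac1{1+\delta}}G(0)^{\frac\delta{1+\delta}}\le\frac{1+\delta}\delta\,c_1\Lambda\,\mu(A)^\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $j\ge1$ let $s_j>0$ be the first time, if there is one, at which $N$ equals $2^jN(0)$. Suppose that $s_{j+1}$ exists, and put
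\[
k:=2^jN(0),\qquad I_j:=\int_{\Om\times(s_j,s_{j+1})}u^2\,d\mu.
\]
On $\overline\Om\times[s_j,s_{j+1}]$ consider $z:=u-k$ and $F:=uB$. Then $z(\cdot,s_j)\le0$ and $\max z=k$. Since $k\ge u_*$, \eqref{div} shows that $z$ satisfies the differential inequality of Lemma \ref{trunc}. By \eqref{grad} and Chebyshev's inequality,
\[
|F|\le Ck^{\frac32},\qquad \mu(\{z>0\})\le k^{-2}I_j.
\]
If $I_j\le1$, then Lemma \ref{trunc} applies with $q=\infty$ and gives
\[
k\le Ck^{\frac32}\big(k^{-2}I_j\big)^{\frac14}=Ck\,I_j^{\frac14}.
\]
So in either case $I_j\ge c$, with $c$ independent of $j$. By \eqref{u2}, the number of such indices $j$ is at most a constant $J$. Therefore $u\le N\le2^{J+2}N(0)$ for all times. The bound for $v$ follows from $v\le V$ and \eqref{grad}.
\end{proof}

\section{Large time behavior of solutions}

From now on constants may depend on the solution, but not on $t$, $t_0$ or $T$. By Theorem \ref{th1} and \eqref{grad},
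\begin{equation}\label{bdd}
u\le C,\qquad |B|\le C,\qquad |\nabla v|\le Cv\qquad\text{in }\Om\times(0,\infty).
\end{equation}

\begin{lemma}\label{finite}
The measure $\mu$ is finite. Thus $\eta(t_0):=\mu(\Om\times(t_0,\infty))\to0$ as $t_0\to\infty$.
\end{lemma}

\begin{proof}
Let $\kappa:=\frac14L^3V$. By \eqref{div}, Young's inequality, \eqref{L} and \eqref{B},
\[
\frac d{dt}\io\ln u=\io\phi(v)\big(|\nabla\ln u|^2+B\cdot\nabla\ln u\big)+a|\Om|-bm
\ge-\kappa\io|\nabla\ln v|^2+a|\Om|-bm.
\]
Since $\frac d{dt}\io\ln v=\io|\nabla\ln v|^2-m$, it follows that
\[
\frac d{dt}\io\ln(uv^\kappa)\ge a|\Om|-(b+\kappa)m.
\]
As $uv^\kappa$ is bounded above, $\int_1^tm\ge ct-C$ for $t\ge1$. The second part of \eqref{mass} now shows that $n$ decays exponentially, and the claim follows from $\phi(v)\le Cn$.
\end{proof}

So little diffusion remains at late times that $u$ cannot fall much below a solution of the logistic ODE.

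\begin{lemma}\label{lower}
For every $\lambda\in(0,u_*)$ we have $u\ge\lambda$ in $\overline\Om$ for all sufficiently large $t$. Consequently, $\vmax(t)\le C(\lambda)e^{-\lambda t}$ for all $t>0$.
\end{lemma}

\begin{proof}
Take $t_0>0$ with $\eta(t_0)\le1$, and let $y$ solve $y'=ay-by^2$ with $y(t_0)=\min u(\cdot,t_0)>0$. Then $z:=1-\frac uy$ satisfies $z(\cdot,t_0)\le0$ and, by \eqref{div},
\[
z_t=\nabla\cdot\big(\phi(v)(\nabla z+F)\big)-buz,\qquad F:=-\frac uyB.
\]
Where $z>0$, the last term in the equation is negative and $|F|\le|B|\le C$. Lemma \ref{trunc} with $q=\infty$ and arbitrary $T>t_0$ gives
\[
u(\cdot,t)\ge\big(1-c_1\eta(t_0)^{\frac14}\big)\,y(t)\qquad\text{for all }t\ge t_0,
\]
with $c_1$ independent of $t_0$. By Lemma \ref{finite} we can choose $t_0$ so that $(1-c_1\eta(t_0)^{1/4})u_*>\lambda$. Since $y(t)\to u_*$, the first claim follows. The second follows by comparison, because $v_t\le\Delta v-\lambda v$ for large $t$.
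\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $0<\sigma<\min\{a,\frac{\alpha a}{4b}\}$. Choose $\lambda\in(0,u_*)$ and $q\in(4,\infty)$ such that $\sigma<b\lambda$ and $q\sigma<\alpha\lambda$. By Lemmas \ref{finite} and \ref{lower}, there is $t_0>0$ such that $\eta(t_0)\le1$ and $u\ge\lambda$ for $t\ge t_0$. For either sign, \eqref{div} shows that $Z:=\pm e^{\sigma t}(u-u_*)$ solves
\[
Z_t=\nabla\cdot\big(\phi(v)(\nabla Z+F)\big)+(\sigma-bu)Z,\qquad F:=\pm e^{\sigma t}uB.
\]
Since $\sigma-bu<0$ for $t\ge t_0$, the function $z:=Z-\|Z(\cdot,t_0)\|_{L^\infty(\Om)}$ satisfies the hypotheses of Lemma \ref{trunc} for every $T>t_0$. Moreover, by \eqref{bdd}, \eqref{L} and Lemma \ref{lower},
\[
\int_{\Om\times(t_0,\infty)}|F|^q\,d\mu\le C\int_{t_0}^\infty e^{(q\sigma-\alpha\lambda)t}\,dt<\infty.
\]
Hence $Z$ is bounded above on $\Om\times(t_0,\infty)$ for both signs. As $u$ is bounded on $\Om\times(0,t_0)$, this proves \eqref{rateu}.

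Finally, fix one such $\sigma$. By \eqref{rateu} and the comparison principle for the second equation,
\[
\vmin(0)\,e^{-C_\sigma/\sigma}e^{-u_*t}\le v(\cdot,t)\le Ve^{C_\sigma/\sigma}e^{-u_*t}\qquad\text{for all }t>0.
\]
The upper bound and $|\nabla v|\le Cv$ give \eqref{ratev}. The lower bound shows that the rate $\frac ab$ cannot be improved.
\end{proof}

\end{document}
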